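\documentclass{amsart}

\usepackage{amsmath, amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\II}{\mathbf{I}}
\DeclareMathOperator{\mis}{mis}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\itm}{itm}
\DeclareMathOperator{\irr}{irr}

\begin{document}

\title{A Short Proof of Stability for Maximal Independent Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, self-contained proofs of the three stability theorems of Kahn and Park for numbers of maximal independent sets. In each case the desired induced matching or triangle matching is read off from an induced subgraph that has the most maximal independent sets relative to its weight.
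\end{abstract}

\maketitle

\section{Introduction}

For a graph $G$, let $\mis(G)$ count the maximal independent sets of $G$. The two classical estimates for this quantity are as follows.

\begin{thm}[Moon--Moser \cite{MM}]\label{thm:mm}
A graph on $n$ vertices has at most $3^{n/3}$ maximal independent sets, and only disjoint unions of triangles have this many.
\end{thm}

\begin{thm}[Hujter--Tuza \cite{HT}]\label{thm:ht}
A triangle-free graph on $n$ vertices has at most $2^{n/2}$ maximal independent sets, and only disjoint unions of edges have this many.
\end{thm}

An \emph{induced matching} is an induced subgraph whose components are all single edges, and an \emph{induced triangle matching} is one whose components are all triangles. Let $\im(G)$ and $\itm(G)$ be the largest numbers of components in subgraphs of $G$ of these two kinds. Logarithms are to base $2$.

Rabinovich conjectured that a graph which comes close to either bound has a large induced subgraph of the corresponding kind. (For the second bound, the bipartite case is in \cite{RTV}.) This was proved by Kahn and Park \cite{KP}. The next three theorems are theirs; we state them with the explicit $\delta$'s obtained below, which are valid for every $n$.

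\begin{thm}\label{thm:itm}
Let $\eps>0$ and $\delta=(\frac13\log 3-\frac12)\eps\approx 0.028\,\eps$. Every graph $G$ on $n$ vertices with $\itm(G)<(1-\eps)n/3$ satisfies $\log\mis(G)<(\frac13\log 3-\delta)n$.
\end{thm}

\begin{thm}\label{thm:im}
Let $\eps>0$ and $\delta=(\frac12-\log\frac75)\eps\approx 0.015\,\eps$. Every triangle-free graph $G$ on $n$ vertices with $\im(G)<(1-\eps)n/2$ satisfies $\log\mis(G)<(\frac12-\delta)n$.
\end{thm}

The third theorem concerns bipartite graphs. If the parts are $X$ and $Y$, then a maximal independent set $I$ can be recovered from $I\cap X$, so $\log\mis(G)\le |X|$. This bound is stable even when $Y$ is considerably larger than $X$.

\begin{thm}\label{thm:unbal}
Let $0<\eps<1$, $M=\lceil 12/\eps\rceil$ and $\delta=\eps/(M2^{M+1})=2^{-O(1/\eps)}$. Every bipartite graph $G$ with parts of sizes $n$ and $2n$ and with $\im(G)<(1-\eps)n$ satisfies $\log\mis(G)<(1-\delta)n$.
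\end{thm}

\noindent
An example in \cite{KP} shows that here $\delta$ must be exponentially small in $1/\eps$.

The proofs in \cite{KP} encode a set by the run of an algorithm in the style of Sapozhenko, and count long and short runs separately. For Theorem~\ref{thm:unbal} they also use entropy, applying Shearer's lemma to a specially built family of sets with bounded overlaps. We know of no other proof of that theorem. Palmer and Patk\'os \cite{PP}, building on Wood \cite{Wood}, found shorter proofs of Theorems~\ref{thm:itm} and~\ref{thm:im}. These are two separate inductions, with four and six cases, which take as inputs the Moon--Moser and Hujter--Tuza theorems and the values of $\mis$ for cycles. The first gives the exact maximum of $\mis(G)$ for a given $n$ and a given bound on $\itm(G)$, which is slightly more than we prove. The second gives Theorem~\ref{thm:im} with $1.40759\ldots$ in place of $7/5$. An earlier relative of Theorem~\ref{thm:im}, for graphs with many disjoint three-vertex paths, appears in \cite{BLPS}.

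\medskip
Here all three theorems come from one device. We give the vertices weights and take an induced subgraph $H$ for which $\log\mis(H)$ exceeds the weight of $H$ by as much as possible. A \emph{single} unwanted configuration in $H$ then gives a contradiction, so there is no need to accumulate small gains from many configurations. No outside results are used; in particular, Theorems~\ref{thm:mm} and~\ref{thm:ht} are by-products. Section~\ref{sec:prelim} sets up the device. Section~\ref{sec:const} applies it with equal weights to prove Theorems~\ref{thm:itm} and~\ref{thm:im} together, and Section~\ref{sec:unbal} applies it with one weight for each side to prove Theorem~\ref{thm:unbal}.

The local steps have earlier sources. The case distinction in Lemma~\ref{lem:const} is the one Eppstein \cite{Epp} used to count small maximal independent sets. The degree cutoff and the set $W$ in Lemma~\ref{lem:leaf} are adapted from \cite{KP}. Passing to a maximizer is a familiar substitute for induction, and weighting vertices in a branching argument is the idea behind ``measure and conquer'' \cite{FGK}. Our contribution is the observation that, for suitable weights, the maximizer itself displays the required structure.

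\medskip\noindent
\textit{Notation.} Once $H$ has been chosen, neighborhoods $N(v)$ and degrees $d(v)$ always refer to $H$, and $N(A)$ is the set of vertices of $H$ having a neighbor in $A$. Deleting a vertex set $D$ from $H$ leaves $H-D$. For a function $w$ on vertices, $w(S)=\sum_{v\in S}w(v)$. The graph with no vertices counts as an induced subgraph, and has $\mis=1$.

\section{Preliminaries}\label{sec:prelim}

Given $w:V(G)\to[0,\infty)$, call an induced subgraph $H$ of $G$ \emph{extremal} if it maximizes
\[
\log\mis(H)-w(V(H))
\]
among all induced subgraphs of $G$. From now on $H$ is extremal for the weights under discussion, and $\II$ is a uniformly random maximal independent set of $H$. Comparing $H$ with $G$ gives
\begin{equation}\label{eq:up}
\log\mis(G)\le\log\mis(H)+w(V(G)\sm V(H)).
\end{equation}
Comparing $H$ with its own subgraphs, by way of the standard recursion for maximal independent sets, gives our one tool.

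\begin{lemma}\label{lem:key}
For all $A\sub W\sub V(H)$,
\[
\pr(\II\cap W=A)\le 2^{-w(W\cup N(A))}.
\]
\end{lemma}

\begin{proof}
Put $D=W\cup N(A)$, and let $I$ be a maximal independent set of $H$ with $I\cap W=A$. Then $I\sm A$ is an independent set of $H-D$. It is maximal there, since a vertex of $H$ outside $D\cup I$ has a neighbor in $I$ but none in $A$. So there are at most $\mis(H-D)$ such sets $I$, and $\mis(H-D)\le 2^{-w(D)}\mis(H)$ because $H$ is extremal.
\end{proof}

In particular, for every vertex $v$ of $H$,
\begin{equation}\label{eq:deg}
1=\pr(v\notin\II)+\pr(v\in\II)\le 2^{-w(v)}\bigl(1+2^{-w(N(v))}\bigr).
\end{equation}

\section{Proofs of Theorems \ref{thm:itm} and \ref{thm:im}}\label{sec:const}

Let $G$ have $n$ vertices, fix $c\ge 7/5$, and give every vertex weight $\log c$.

\begin{lemma}\label{lem:const}
Each component of $H$ is an edge or a triangle.
\end{lemma}

\begin{proof}
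Set $p=1/c\le 5/7$. The numbers $p+p^4$, $p^2+p^3$ and $2p^3+p^4$ are all less than $1$, their values at $p=5/7$ being $\frac{2340}{2401}$, $\frac{2100}{2401}$ and $\frac{2375}{2401}$.

If $d(v)=0$ then Lemma~\ref{lem:key} gives $1=\pr(v\in\II)\le p$, and if $d(v)\ge3$ then \eqref{eq:deg} gives $1\le p+p^4$. Hence all degrees are $1$ or $2$. A component other than an edge or a triangle is therefore not complete, and so has a vertex $v$ whose two neighbors $x,y$ are nonadjacent. If one of these, say $x$, has degree $1$, then $\II$ contains $x$ or $v$, and Lemma~\ref{lem:key} gives
\[
1\le\pr(x\in\II)+\pr(v\in\II)\le p^2+p^3.
\]
Otherwise both have degree $2$, and since $\II$ meets $\{v,x,y\}$, the lemma gives
\[
1\le\pr(v\in\II)+\pr(x\in\II)+\pr(\II\cap\{x,y\}=\{y\})\le 2p^3+p^4.
\]
Either way we have a contradiction.
\end{proof}

Say $a$ of the components of $H$ are edges and $b$ are triangles. Then $a\le\im(G)$, $b\le\itm(G)$ and $\mis(H)=2^a3^b$, so \eqref{eq:up} becomes
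\begin{equation}\label{eq:main}
\mis(G)\le 2^a\,3^b\,c^{\,n-2a-3b}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:itm}]
Take $c=\sqrt2$. By \eqref{eq:main},
\[
\log\mis(G)\le b\log3+\tfrac12(n-3b)=\tfrac n3\log3-\bigl(\tfrac13\log3-\tfrac12\bigr)(n-3b),
\]
and $n-3b\ge n-3\itm(G)>\eps n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:im}]
Take $c=7/5$. Now $b=0$, so by \eqref{eq:main},
\[
\log\mis(G)\le a+(n-2a)\log\tfrac75=\tfrac n2-\bigl(\tfrac12-\log\tfrac75\bigr)(n-2a),
\]
and $n-2a\ge n-2\im(G)>\eps n$.
\end{proof}

Since $7/5<2^{1/2}<3^{1/3}$, the case $c=7/5$ of \eqref{eq:main} also contains Theorems~\ref{thm:mm} and~\ref{thm:ht}. Equality in these forces $n=3b$ and $n=2a$ respectively, and hence $G=H$.

\section{Proof of Theorem \ref{thm:unbal}}\label{sec:unbal}

We prove an inequality that allows parts of any sizes.

\begin{thm}\label{thm:gen}
For every bipartite graph $G$ with parts $X,Y$ and every positive integer $M$,
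\[
\log\mis(G)\le |X|-\frac1{M2^M}\Bigl(|X|-\im(G)-\frac{3|Y|}{M}\Bigr).
\]
\end{thm}

\noindent
In the situation of Theorem~\ref{thm:unbal}, with $|X|=n$ and $|Y|=2n$, we have $|X|-\im(G)>\eps n$ and $3|Y|/M\le\eps n/2$, so that theorem follows. (For $|Y|=Bn$, take $M=\lceil 6B/\eps\rceil$.)

\subsection{Proof}

Set $\eta=1/(M2^M)$. Give each vertex of $X$ weight $1-\eta$ and each vertex of $Y$ weight $3\eta/M$, and let $X'=X\cap V(H)$.

\begin{lemma}\label{lem:leaf}
Each $x\in X'$ has a neighbor whose degree in $H$ is $1$.
\end{lemma}

\begin{proof}
First, $d(x)<M$. Otherwise \eqref{eq:deg} gives $1\le 2^{\eta-1}(1+2^{-3\eta})$, that is, $z+z^{-2}\ge2$ for $z=2^\eta\in(1,\sqrt2\,]$. This is false, since $z+z^{-2}$ is convex, equals $2$ at $z=1$, and is less than $2$ at $z=\sqrt2$.

Now suppose each $y\in N(x)$ has a neighbor other than $x$. Choosing one for each $y$, we get a (possibly empty) set $Z\sub X'\sm\{x\}$ with $|Z|<M$ and $N(x)\sub N(Z)$. Let $W=Z\cup\{x\}$ and $k=|W|\le M$. If $\II$ contains $Z$, then it misses $N(x)$ and so contains $x$. Thus $\II\cap W$ is never equal to $Z$. By Lemma~\ref{lem:key}, each of the other $2^k-1$ subsets of $W$ occurs with probability at most $2^{-(1-\eta)k}$. With $s=2^{-M}=\eta M$, we reach the contradiction
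\[
1\le(1-2^{-k})\,2^{\eta k}\le(1-s)\,2^{s}\le (2/e)^s<1.\qedhere
\]
\end{proof}

Joining each $x\in X'$ to a neighbor of degree $1$ produces an induced matching of $H$, and so of $G$; thus $|X'|\le\im(G)$. Since $\log\mis(H)\le|X'|$, inequality \eqref{eq:up} yields
\begin{align*}
\log\mis(G)&\le |X'|+(1-\eta)(|X|-|X'|)+3\eta|Y|/M\\
&=|X|-\eta\bigl(|X|-|X'|-3|Y|/M\bigr),
\end{align*}
and Theorem~\ref{thm:gen} follows.\qed

\subsection{Two refinements}

The proofs of the three theorems are now complete. Kahn and Park also establish slightly stronger forms of two of them, and we note that these follow by changing what is counted.

\begin{remark}
In a bipartite graph with parts $X,Y$, a set $I\sub X$ is \emph{irredundant} if each of its members has a \emph{private} neighbor, meaning one adjacent to no other member. In \cite{KP}, Theorem~\ref{thm:unbal} is derived from the same bound for the number $\irr(G)$ of such sets.

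Theorem~\ref{thm:gen} holds for $\irr$ too. Define $H$ using $\irr$ in place of $\mis$, and let $\II$ be a uniformly random irredundant set of $H$. Lemma~\ref{lem:key} remains true for $W\sub X'$, the only case needed: if $I$ is irredundant and $I\cap W=A$, then the private neighbors of the members of $I\sm A$ lie outside $D=W\cup N(A)$, so $I\sm A$ is irredundant in $H-D$. In Lemma~\ref{lem:leaf} the excluded value of $\II\cap W$ is now $W$ rather than $Z$. Nothing else changes.
\end{remark}

\begin{remark}
For a maximal independent set $I$ of a graph $F$, let $m_F(I)$ be the largest number of edges in an induced matching $L$ of $F$ such that each edge of $L$ meets $I$ and no vertex of $L$ has a neighbor in $I\sm V(L)$. We claim that for a triangle-free $G$ on $n$ vertices and any $m\ge 0$,
\begin{equation}\label{eq:refined}
|\{I: m_G(I)\le m\}|\le 2^m(7/5)^{n-2m}.
\end{equation}
This gives Theorem~3.4 of the published version of \cite{KP}, the form of Theorem~\ref{thm:im} that is applied to the Hamming cube in \cite{KPcube}.

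Take $c=7/5$ and $\theta=c^2/2<1$. Define $H$ as in Section~\ref{sec:const}, but with $f(F)=\sum_I\theta^{m_F(I)}$ in place of $\mis(F)$, the sum being over the maximal independent sets of $F$. Let $\pr(\II=I)=\theta^{m_H(I)}/f(H)$. In the proof of Lemma~\ref{lem:key} we have $m_H(I)\ge m_{H-D}(I\sm A)$, because no vertex of $H-D$ has a neighbor in $A$. So the sets $I$ with $I\cap W=A$ contribute at most $f(H-D)$ to $f(H)$, and Lemmas~\ref{lem:key} and~\ref{lem:const} hold as before. Thus $H$ is a matching, say with $a$ edges, and
\[
f(G)\le c^{\,n-2a}f(H)=c^{\,n-2a}(2\theta)^a=c^n.
\]
Each set counted in \eqref{eq:refined} contributes at least $\theta^m$ to $f(G)$, and the claim follows.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BLPS}
J. Balogh, H. Liu, \v{S}. Pet\v{r}\'{\i}\v{c}kov\'a and M. Sharifzadeh, The typical structure of maximal triangle-free graphs, \emph{Forum Math. Sigma} \textbf{3} (2015), e20.

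\bibitem{Epp}
D. Eppstein, Small maximal independent sets and faster exact graph coloring, \emph{J. Graph Algorithms Appl.} \textbf{7} (2003), 131--140.

\bibitem{FGK}
F. V. Fomin, F. Grandoni and D. Kratsch, A measure \& conquer approach for the analysis of exact algorithms, \emph{J. ACM} \textbf{56} (2009), Article 25.

\bibitem{HT}
M. Hujter and Zs. Tuza, The number of maximal independent sets in triangle-free graphs, \emph{SIAM J. Discrete Math.} \textbf{6} (1993), 284--288.

\bibitem{KP}
J. Kahn and J. Park, Stability for maximal independent sets, \emph{Electron. J. Combin.} \textbf{27} (2020), P1.59; arXiv:1808.06666.

\bibitem{KPcube}
J. Kahn and J. Park, The number of maximal independent sets in the Hamming cube, \emph{Combinatorica} \textbf{42} (2022); arXiv:1909.04283.

\bibitem{MM}
J. W. Moon and L. Moser, On cliques in graphs, \emph{Israel J. Math.} \textbf{3} (1965), 23--28.

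\bibitem{PP}
C. Palmer and B. Patk\'os, On the number of maximal independent sets: From Moon--Moser to Hujter--Tuza, \emph{J. Graph Theory} \textbf{104} (2023); arXiv:2205.04082.

\bibitem{RTV}
Y. Rabinovich, J. A. Telle and M. Vatshelle, Upper bounds on boolean-width with applications to exact algorithms, in \emph{Parameterized and Exact Computation (IPEC 2013)}, Springer, 2013.

\bibitem{Wood}
D. R. Wood, On the number of maximal independent sets in a graph, \emph{Discrete Math. Theor. Comput. Sci.} \textbf{13}:3 (2011), 17--20.

\end{thebibliography}

\end{document}
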